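\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Polygonal Hersch--Payne--Schiffer inequalities]{The regular $N$-gon minimizes sums of reciprocal Steklov eigenvalues among polygons with $N$ convex vertices, for large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\ge1$ and $r>0$. For all large $N$, the regular $N$-gon is the unique minimizer of $\sigma_1^{-r}+\dots+\sigma_k^{-r}$ at fixed perimeter among simple polygons with at most $N$ convex vertices and any number of reflex vertices. Here $\sigma_j$ is the $j$th positive Steklov eigenvalue. The same holds at fixed area. The limiting inequality for the product $\sigma_1\sigma_2$ at fixed perimeter is false for all large $N$.
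\end{abstract}
\maketitle

\section{Introduction}

Let $P\subset\R^2$ be a simple polygon with area $|P|$ and perimeter $L(P)$. Its Steklov eigenvalues $0=\sigma_0(P)<\sigma_1(P)\le\sigma_2(P)\le\cdots$ are the numbers $\sigma$ for which
\[
 \Delta u=0\quad\text{in }P,\qquad \partial_{\mathbf n}u=\sigma u\quad\text{on }\partial P
\]
has a nontrivial solution in $H^1(P)$. A vertex is \emph{convex} or \emph{reflex} according as its interior angle is less or greater than $\pi$. Write $R_N$ for a regular $N$-gon. Oudet's problem \cite{AIM} is whether $R_N$ maximizes $\sigma_1$ among $N$-gons of given area, or of given perimeter. Luo and Xie \cite{LX} settled the area problem for $N\ge5$. Cheng and Zhang \cite{CZ} settled the stronger perimeter problem for $N\ge3$. We show that for large $N$ only the convex vertices need to be counted, and that the comparison extends to higher eigenvalues.

\begin{theorem}\label{main}
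For every integer $k\ge1$ and every $r>0$ there is $N_0(k,r)$ with the following property. If $N\ge N_0$ and $P$ is a simple polygon with at most $N$ convex vertices and any number of reflex vertices, then
\begin{equation}\label{mainineq}
 \sum_{j=1}^k\big(L(P)\sigma_j(P)\big)^{-r}\ge\sum_{j=1}^k\big(L(R_N)\sigma_j(R_N)\big)^{-r}.
\end{equation}
Equality holds only when $P$ is similar to $R_N$.
\end{theorem}

The convex hull of such a polygon has at most $N$ sides, so $L(P)^2\ge4N\tan(\pi/N)|P|$ by polygonal isoperimetry. Hence \eqref{mainineq} remains true, with the same equality case, when the perimeter is replaced by the square root of the area. The case $k=1$ of this consequence contains the main theorem of \cite{LX} for large $N$.

For simply connected domains, Weinstock \cite{W} proved $L\sigma_1\le2\pi$. Hersch and Payne \cite{HP} strengthened this to $\sigma_1^{-1}+\sigma_2^{-1}\ge L/\pi$. Hersch, Payne and Schiffer \cite{HPS} showed that the disk minimizes every sum $\sigma_1^{-1}+\dots+\sigma_k^{-1}$ at fixed perimeter, and also that $L^2\sigma_1\sigma_2\le4\pi^2$. Theorem~\ref{main} gives the polygonal form of the sum inequalities. The product inequality, which corresponds to $k=2$ and $r\downarrow0$, has no such form.

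\begin{theorem}\label{product}
For every sufficiently large $N$ there is a convex $N$-gon $P$ with
\[
 L(P)^2\sigma_1(P)\sigma_2(P)>L(R_N)^2\sigma_1(R_N)\sigma_2(R_N).
\]
\end{theorem}

In particular $N_0(2,r)$ must tend to infinity as $r\downarrow0$.

The closest earlier work is \cite{CZ}. Put $J=L\sigma_1$, and let $P$ have $p$ convex and $q$ reflex vertices. Cheng and Zhang \cite[Theorems~1.1 and~1.4]{CZ} proved
\[
 J(P)\le J(R_{p+\min(q,2)})\quad(p\ge3),\qquad J(P)\le J(R_p)+O(p^{-5})\quad(p\to\infty).
\]
They obtained $J(P)\le J(R_p)$ for $p\ge4$ under the additional hypothesis that the convex prevertices are equally spaced in balanced disk coordinates \cite[Theorem~1.5]{CZ}. For large $p$, Theorem~\ref{main} removes both the error term and this hypothesis. It also shows, for large $N$, that the maximum of $J$ over polygons with at most $N$ sides that are not convex $N$-gons is exactly $J(R_{N-1})$. This was known up to $O(N^{-5})$ \cite[Theorem~1.2]{CZ}. To our knowledge the case $k\ge2$ is new even for convex polygons. Cheng, Gui, Hu, Li and Yao \cite{CGHLY} determined the first eigenspace of $R_N$ and the expansion of $J(R_N)$. For torsion and the first Dirichlet eigenvalue, Wang \cite{Wang} raised the question of optimality among polygons with $N$ convex vertices and left it open for $N\ge5$.

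We expect \eqref{mainineq} to hold for every $N\ge3$ when $k\le2$ and $r=1$, but we do not prove this. Our threshold $N_0$ is not explicit, and below it we do not improve on \cite{CZ}.

\medskip
\noindent\textit{Main ideas of the proof.}
A Riemann map turns arclength into a density $w$ on the circle. If $\Lambda$ is the Dirichlet-to-Neumann operator of the disk, then $\Lambda\log w\le-1$ away from $N$ points, which we call nodes. This gives inequalities $\int Mw\ge0$ for a family of multipliers $M$ that depend only on the nodes. Thus the angles and the reflex vertices disappear from the problem. We choose trial functions whose squared moduli reproduce $M$, and it remains to bound their energies.

Let the gaps between the nodes have lengths $2\pi(1+\eps_j)/N$. We construct a multiplier and trial functions that are exact for $R_N$ when $\eps=0$. Each energy is a main term, which drops by at least a constant times $N^{-4}\sum\eps_j^2$, plus a remainder of size $N^{-4}$. The remainder is bounded and holomorphic for complex $\eps$ in a fixed polydisc, and it is invariant under cyclic shifts. These properties force it to vary by only $o(N^{-4})\sum\eps_j^2$ as $\max|\eps_j|\to0$ and $N\to\infty$.

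Several ingredients come from \cite{CZ}: testing the boundary curvature against functions that vanish at the convex prevertices, estimating gap profiles by half-strip extensions, and localizing the gaps through the fourth-order term. Lemma~\ref{mult} is a weighted counterpart of their boundary phase identity. The new steps are the exact multiplier for unequal gaps, the holomorphic estimate of the remainder, and the passage to sums of eigenvalues. No result of \cite{CZ} or \cite{LX} is used in the proofs.

Section~\ref{sec:regular} treats $R_N$, Section~\ref{sec:reduction} gives the reduction to energies, and Section~\ref{sec:gaps} proves Theorem~\ref{main}. Appendix~\ref{app} proves Theorem~\ref{product}.

\section{The low eigenspaces of the regular polygon}\label{sec:regular}

We pull the problem back to the circle and expand the low eigenfunctions of $R_N$. They determine the profile of the multiplier in Section~\ref{sec:gaps}.

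Write $z=e^{i\theta}$, let $\av h$ be the mean of $h$ over the circle, and put $\|h\|_q=\av{|h|^q}^{1/q}$. Let $\Lambda z^j=|j|z^j$, $E(u,v)=\av{\bar v\Lambda u}$ and $E(u)=E(u,u)$. Thus $\Lambda=\mathcal C\partial_\theta$, where $\mathcal C$ is harmonic conjugation. If $f$ is a Riemann map onto $P$, the Schwarz--Christoffel formula \cite{DT} gives
\begin{equation}\label{sc}
 w:=\frac{2\pi|f'|}{L(P)}=\mathrm{const}\prod_i|z-\zeta_i|^{-2\nu_i},\qquad
 \Lambda\log w=\nu-1,\qquad \nu=2\pi\sum_i\nu_i\delta_{\zeta_i}.
\end{equation}
Here the $\zeta_i$ are the prevertices and $2\pi\nu_i\in(-\pi,\pi)$ are the signed exterior angles. We have $\av w=1$, and $w\in L^q$ for some $q>1$. On the Hilbert space $\mathcal H=H^{1/2}/\C$ with inner product $E$, the compact positive operator
\[
 T_wu=\Lambda^{-1}\big(w(u-\av{uw})\big)
\]
has the eigenvalues $\lambda_j=2\pi/(L(P)\sigma_j(P))$, by conformal invariance of the Dirichlet integral. By the classical center-of-mass argument (see \cite{W} or \cite[Section~2]{CZ}), we choose $f$ so that $\av{zw}=0$.

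Fix $m\ge1$ and $r>0$, and put
\[
 a=1/N,\qquad \Psi(P)=\sum_{j=1}^{2m}\lambda_j^r .
\]
Throughout, $N$ is large, and constants may depend on $m$ and $r$ but not on $N$ or $P$. We regard functions on the circle as $2\pi N$-periodic functions of $t=N\theta$. H\"older norms are taken in $t$ and include the supremum norm. Set $D=a\Lambda$. Then
\begin{gather}
 Dh(t)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{h(t)-h(y)}{(t-y)^2}\,dy,\qquad
 \|Dh\|_{C^{2/3}}\le C\|h\|_{C^{1,2/3}},\label{D}\\
 E(h)=N[h]^2,\qquad [h]^2:=\frac1{4\pi^2N}\int_0^{2\pi N}\!\!\int_\R\frac{|h(t)-h(y)|^2}{(t-y)^2}\,dy\,dt\le C\|h\|_{C^{2/3}}^2 .\notag
\end{gather}
For real $u$ and $n\ge1$, pairing the frequencies $\pm l$ gives
\begin{equation}\label{shift}
 E(z^nu)=E(u)+\sum_{|l|<n}(n-|l|)\av{z^lu}\av{z^{-l}u}.
\end{equation}
We use the $2\pi$-periodic functions
\[
 H=-2\log|2\sin(t/2)|=2\sum_{j\ge1}\frac{\cos jt}j,\qquad
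 G=4\sum_{j\ge1}\frac{\cos jt}{j^2},\qquad
 \Phi=4\sum_{j\ge1}\frac{1-\cos jt}{j^3}.
\]
They satisfy
\[
 D\Phi=-G,\qquad DG=\Phi''=2H,\qquad DH=2\pi\sum_{j\in\Z}\delta_{2\pi j}-1,\qquad \av\Phi=\av{GH}=4\zeta(3).
\]
With $d(t)=\operatorname{dist}(t,2\pi\Z)$ we have $\Phi\ge4(1-\cos t)\ge d^2/C$. The density of $R_N$ is $w_0/\av{w_0}$, where $w_0=e^{aH}$.

\begin{lemma}\label{regular}
For $1\le n\le m$ the polygon $R_N$ has $\lambda_{2n-1}=\lambda_{2n}=1/s_n$, where
\begin{equation}\label{sn}
 s_n=n-2\zeta(3)n^2a^3-\Big(\frac{n^2}2\av{H^2G}+\frac{n^3}4\av{G^2}\Big)a^4+O(a^5).
\end{equation}
There is an eigenfunction $z^n\phi_n(t)$ with $\phi_n$ of period $2\pi$, $\phi_n(-t)=\overline{\phi_n(t)}$,
\[
 \av{|\phi_n|^2w_0}=\av{w_0},\qquad E(z^n\phi_n)=s_n,\qquad
 \phi_n=1+\tfrac12na^2G+O(a^3)\ \text{ in }C^{3/4}.
\]
\end{lemma}

For $n=1$, \eqref{sn} is contained in \cite[Theorem~1.3]{CGHLY}. Define an even function $G_N$ by
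\begin{equation}\label{GN}
 \sum_{n=1}^ms_n^{-r}\big(|\phi_n|^2-1-na^2G_N\big)=0 .
\end{equation}
Then $G_N=G+O(a)$ in $C^{3/4}$ and $\av{G_Nw_0}=0$.

\begin{lemma}\label{profile}
The $2\pi$-periodic solution of $-DZ=G_Nw_0-G$, $Z(0)=0$, satisfies
\[
 \|Z\|_{C^{2/3}}\le Ca,\qquad C^{-1}a\,d-Ca\,d^{5/3}\le Z\le Ca\,d\,w_0 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{regular}]
Write $w_0/\av{w_0}=1+v$. In each fixed $L^q$,
\[
 v=aH+\tfrac12a^2(H^2-\av{H^2})+O(a^3).
\]
Since $H^{1/2}\subset L^4$, we have $\|T_{1+v}-T_1\|=O(a)$. Both operators preserve the classes of frequencies modulo $N$ and commute with complex conjugation, and $T_1z^j=z^j/|j|$. So the $2m$ largest eigenvalues of $T_{1+v}$ form equal pairs $1/s_n=1/n+O(a)$, one from each of the classes $\pm n$, and each is simple in its class.

Fix $n$ and write $s=s_n$. Let $z^n\phi(t)$ be an eigenfunction and $\phi=\av\phi+\psi$. Define $\mathcal J1=0$ and $\mathcal Je^{ijt}=e^{ijt}/|j+na|$ for $j\ne0$. The equation $\Lambda(z^n\phi)=s(1+v)z^n\phi$ reads
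\[
 n\av\phi=s\big(\av\phi+\av{v\psi}\big),\qquad \psi=as\,\mathcal J(v\phi+\psi).
\]
By M.~Riesz's theorem $D^{-1}$ maps $L^4$ into $W^{1,4}\subset C^{3/4}$. The operator $\mathcal J-D^{-1}$ maps $L^2$ into $H^2$ with norm $O(a)$. Hence $\|\psi\|_{C^{3/4}}\le Ca^2|\av\phi|$, and we may take $\av\phi=1$. Simplicity gives $\phi(-t)=\overline{\phi(t)}$. The two equations now give $s=n+O(a^3)$ and
\[
 \psi=an\mathcal Jv+a^2n^2\mathcal J^2v+O(a^4)=\tfrac12na^2G+O(a^3)\quad\text{in }C^{3/4}.
\]
Since $v$ is real, pairing the frequencies $\pm j$ shows that $\av{v\mathcal Jv}=(1+O(a^2))\av{vD^{-1}v}$. Also
\[
 \av{vD^{-1}v}=2\zeta(3)a^2+\tfrac12a^3\av{H^2G}+O(a^4),\qquad
 \av{v\mathcal J^2v}=\tfrac14a^2\av{G^2}+O(a^3).
\]
Substitution in $n/s=1+\av{v\psi}$ proves \eqref{sn}. Finally $\av{|\phi|^2(1+v)}=1+O(a^3)$, so the required normalization changes $\phi$ by $O(a^3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{profile}]
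For $0<t<2\pi$ we have $(1-e^{it})^{-2a}=w_0e^{ia(\pi-t)}$. Define an even periodic function $\mathsf c$ by $\mathsf c(0)=0$ and $\mathsf c'=w_0\sin(a(\pi-t))$ on $(0,2\pi)$. Then
\[
 -D\mathsf c=w_0\cos(a(\pi-t))-1,\qquad C^{-1}a\,d\le\mathsf c\le Ca\,d\,w_0,\qquad \|\mathsf c'\|_3\le Ca .
\]
Put $\gamma=G_N(0)/\cos\pi a=2\pi^2/3+O(a)$, $R=Z-\gamma\mathsf c$ and $h=G_N-\gamma\cos(a(\pi-t))$. Then
\[
 -DR=h(w_0-1)+(G_N-G)+\gamma\big(1-\cos(a(\pi-t))\big).
\]
The function $h$ is bounded in $C^{3/4}$ and vanishes at $0$, while $|w_0-1|+d\,|w_0'|\le Ca\,d^{-1/12}$. So the right side is $O(a)$ in $C^{2/3}$. By Privalov's theorem on conjugate functions \cite{Z}, $R'$ is $O(a)$ in $C^{2/3}$. Since $R$ is even and $R(0)=0$, we get $|R|\le Ca\,d^{5/3}$. The claims follow from $Z=\gamma\mathsf c+R$.
\end{proof}

\section{Spectral reduction and the multiplier inequality}\label{sec:reduction}

This section reduces the comparison of $\Psi(P)$ with $\Psi(R_N)$ to energy estimates that involve only the nodes.

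Call $P$ a \emph{competitor} if it has at most $N$ convex vertices and $\Psi(P)\le\Psi(R_N)$. The notation $o(1)$ refers to $N\to\infty$, uniformly over competitors. Choose $N$ distinct \emph{nodes} $\xi_1,\dots,\xi_N$ on the circle that include all convex prevertices.

A \emph{certificate} with constant $K$ consists of functions $w_*,Y,U_1,\dots,U_m$ with the following four properties.
\begin{enumerate}
\item[(i)] $w_*\ge1/2$, $\|w_*\|_2\le K$ and $\Lambda\log w_*=\mu-1+\rho$, where $\rho$ is continuous and $\mu$ is either $0$ or $2\pi a\sum_j\delta_{\xi_j}$.
\item[(ii)] $Y\ge0$, $\av Y\ge a^3/K$, and $Y/(w_*\operatorname{dist}(z,\{\xi_j\}))$ is bounded. The multiplier
\[
 M=-(\Lambda Y+\rho Y)/w_*
\]
satisfies $|M|\le Ka^2$, and $M\ge a^2$ wherever $w_*>K$.
\item[(iii)] $U_n\in H^{1/2}$, $|U_n-z^n|\le Ka^2$ and $\sum_{n=1}^ms_n^{-r}(|U_n|^2-1-nM)=0$.
\item[(iv)] Put $U_n=z^n$ and $s_n=n$ for $n=0$ and $m<n\le3m$. Put $U_{-n}=\overline{U_n}$ and $s_{-n}=s_n$. The \emph{defect} $\eta$ is the largest modulus of the numbers
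\begin{equation}\label{defect}
 \av{\rho Y},\qquad E(U_n,U_{n'})-s_n\delta_{nn'},\qquad
 \av{(U_nU_{-n'}-z^{n-n'})w_*}\qquad(|n|,|n'|\le3m).
\end{equation}
It satisfies $\eta\le Ka^3$.
\end{enumerate}
We write $\Var h=\av{h^2}-\av h^2$.

\begin{lemma}[Reduction]\label{reduction}
For every $K$ there is $C$ such that, for large $N$, every certificate with constant $K$ for the nodes of a competitor satisfies
\[
 2r\sum_{n=1}^ms_n^{-r-1}\big(s_n-E(U_n)\big)+C^{-1}a^3\Var\sqrt{w/w_*}\le C\eta^2 .
\]
\end{lemma}

The proof uses three lemmas. Put $y_l=\av{z^lw}$, so that $y_0=1$ and $y_{\pm1}=0$.

\begin{lemma}\label{low}
For competitors, $y_l=o(1)$ for each fixed $l\ne0$.
\end{lemma}

\begin{lemma}[Ritz estimate]\label{ritz}
Put $\mathsf E_{nn'}=E(U_n,U_{n'})$ and $\mathsf W_{nn'}=\av{U_nU_{-n'}w}$. Suppose that $|\mathsf E_{nn'}-s_n\delta_{nn'}|$ and $|\mathsf W_{nn'}-y_{n-n'}|$ are at most $\delta$ for $|n|,|n'|\le3m$. If $a$, $\delta$ and $|y_2|,\dots,|y_{6m}|$ are sufficiently small, then
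\[
 \Psi(P)\ge2\sum_{n=1}^m(\mathsf W_{nn}/\mathsf E_{nn})^r-C\delta^2 .
\]
\end{lemma}

\begin{lemma}[Multiplier inequality]\label{mult}
Under \textup{(i)} and \textup{(ii)}, $\av{Mw}\ge\frac12\av Y\Var\sqrt{w/w_*}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{low}]
We use the conjugation argument of \cite{HPS} in operator form. Let $S$ be the unitary operator $z^j\mapsto\operatorname{sgn}(j)z^j$ on $\mathcal H$. The singular values of $ST_w$ are the $\lambda_j$. For $n\ne0$, the function $\exp(in\int_0^\theta w)$ is an eigenvector of $ST_w$ with eigenvalue $1/n$. Write $\lambda_j=e^{x_j}/\lceil j/2\rceil$. Weyl's product inequalities between eigenvalues and singular values \cite{Weyl} give $x_1+\dots+x_j\ge0$ for every $j$. Summation by parts gives $\sum_{j\le2m}\lceil j/2\rceil^{-r}x_j\ge0$. Therefore
\[
 e^{rx_1}-1-rx_1\le\sum_{j=1}^{2m}\lceil j/2\rceil^{-r}(e^{rx_j}-1)\le\Psi(R_N)-2\sum_{n=1}^mn^{-r}=o(1),
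\]
and $\lambda_1=1+o(1)$. As in \cite[Section~2]{CZ}, the condition $y_1=0$ gives
\[
 1+\sum_{l\ge1}\frac{|y_l|^2}{l+1}\le E(T_wz)\le\lambda_1E(T_wz,z)=\lambda_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ritz}]
Index matrices by $0<|n|\le3m$, and put $\mathsf C_{nn'}=\mathsf W_{nn'}-\mathsf W_{n0}\overline{\mathsf W_{n'0}}$. Let $F(\lambda)=\lambda^r$ near $1,\frac12,\dots,\frac1m$, and $F=0$ near $[0,\frac1{m+1}]$. By min--max,
\[
 \Psi(P)\ge\tr F(\mathsf E^{-1}\mathsf C).
\]
The right side is a smooth function of the entries near the disk values $\mathsf E=\operatorname{diag}(|n|)$, $\mathsf W_{nn'}=\delta_{nn'}$.

Collect in a vector $\mathbf v$ all the $\mathsf W_{n0}$, together with the off-diagonal entries of $\mathsf E$ and $\mathsf W$ that have an index in $[-m,m]$. At $\mathbf v=0$ the trace equals $2\sum_{n=1}^m(\mathsf W_{nn}/\mathsf E_{nn})^r$. Its differential in $\mathbf v$ vanishes there, because $F'(\mathsf E^{-1}\mathsf C)$ is then diagonal and supported on $|n|\le m$. By Taylor's formula, the trace exceeds this value by $Q(\mathbf v)$ up to an arbitrarily small multiple of $|\mathbf v|^2$. Here $Q$ is the quadratic term at the disk values.

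Up to $O(\delta)$, $\mathbf v$ is the vector $\mathbf v(y)$ with entries $\mathsf E_{nn'}=0$ and $\mathsf W_{nn'}=y_{n-n'}$. It involves only $y_2,\dots,y_{4m}$ and their conjugates. So it suffices to show that $Q(\mathbf v(y))$ is positive definite in these variables.

Use brackets for divided differences. Put $\gamma(x)=F'(1/x)$ near the positive integers, and $\gamma(0)=0$. The second-order expansion of a trace gives
\[
 Q(\mathbf v(y))=\sum_{n\ne n'}\frac{F'[1/|n|,1/|n'|]}{2|nn'|}|y_{n-n'}|^2-\sum_n\frac{F'(1/|n|)}{|n|}|y_n|^2
 =\sum_{l=2}^{4m}K_l|y_l|^2,
\]
where $K_l=-\sum_n\gamma[|n|,|n+l|]$, summed over the integers $n$ with $|n|,|n+l|\le3m$. If $2m<l\le4m$, every term contributes nonnegatively, and the term $n=-m$ contributes positively. If $2\le l\le2m$, the sum may be extended over $\Z$. The ranges $n\ge0$ and $n\le-l$ then telescope. With $\tilde\gamma(x)=\gamma(x)/x$ we obtain
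\[
 K_l=\frac2l\sum_{n=1}^{l-1}\gamma(n)-\sum_{n=1}^{l-1}\gamma[n,l-n]
 =-\frac2l\sum_{n=1}^{l-1}n(l-n)\,\tilde\gamma[n,l-n].
\]
Now $\tilde\gamma(x)=rx^{-r}$ near $1,\dots,m$, and $\tilde\gamma=0$ near the larger integers. So every divided difference in the last sum is nonpositive, and $\tilde\gamma[1,l-1]<0$. Thus $K_l>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mult}]
Put $\omega=w/w_*$ and $\omega_\tau=\exp(\mathcal P_\tau\log\omega)$, where $\mathcal P_\tau$ is the Poisson average at radius $\tau\in[1/2,1)$. By \eqref{sc} and (i),
\[
 \Lambda\log\omega_\tau=\mathcal P_\tau(\nu-\mu-\rho)\le\mathcal P_\tau\nu_+-\mathcal P_\tau\rho .
\]
The measure $\nu_+$ is carried by the nodes. On smooth functions, $\Lambda h(z)$ is the principal-value mean over $z'$ of $2(h(z)-h(z'))/|z-z'|^2$. The kernel $2/|z-z'|^2$ is at least $1/2$, and $u\log(u/v)-u+v\ge(\sqrt u-\sqrt v)^2$ for $u,v>0$. This gives the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC} with a remainder:
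\[
 \omega_\tau\Lambda\log\omega_\tau-\Lambda\omega_\tau\ge\tfrac12\Var\sqrt{\omega_\tau}.
\]
Multiplying by $Y$ and averaging, we get
\[
 \tfrac12\av Y\Var\sqrt{\omega_\tau}\le\av{Y\omega_\tau\mathcal P_\tau\nu_+}-\av{\omega_\tau(\Lambda Y+Y\mathcal P_\tau\rho)} .
\]
Let $\Delta$ be the distance to the nodes. Near a node where $\nu$ and $\mu$ have masses $2\pi\nu_j$ and $2\pi\mu_j$,
\[
 w_*\asymp\Delta^{-2\mu_j},\qquad \omega_\tau\le C_P(\Delta+1-\tau)^{2\mu_j-2\nu_j},
\]
where $C_P$ may depend on $P$ and the certificate but not on $\tau$. The other reflex prevertices contribute bounded factors. Hence $w_*\omega_\tau\le C_P\Delta^{-\alpha}$ for some $\alpha<1$. By (ii), $Y\omega_\tau\le C_P\Delta^{1-\alpha}$ and $|\Lambda Y|\omega_\tau\le C_P\Delta^{-\alpha}$. As $\tau\uparrow1$, the term containing $\nu_+$ therefore tends to zero. The other terms converge by dominated convergence.
\end{proof}

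\begin{proof}[Proof of Lemma~\ref{reduction}]
Put $X=\av{Mw}$, $\omega=w/w_*$, $V=\Var\sqrt\omega$ and $\kappa=\av{\sqrt\omega}^2\le2$. By Lemma~\ref{mult} and (ii),
\[
 0\le a^3V\le CX\le Ca^2 .
\]
Factoring $\omega-\kappa$ as a difference of squares gives $\|\omega-\kappa\|_1+\|(\kappa-\omega)_+\|_2\le C\sqrt V$. Let $e=w-\kappa w_*$ and $\mathcal A=\{w_*>K,\ e>0\}$. Then $\av{|e|1_{\mathcal A^c}}\le C\sqrt V$ by (i). Since $M\ge a^2$ on $\mathcal A$ and $\av{Mw_*}=-\av{\rho Y}$,
\[
 a^2\av{e1_{\mathcal A}}\le\av{Me}+Ca^2\sqrt V\le X+2\eta+Ca^2\sqrt V .
\]
Hence $a^4\|e\|_1^2\le C(aX+\eta^2)$. By (iii) and (iv), the hypothesis of Lemma~\ref{ritz} holds with $\delta=2\eta+Ca^2\|e\|_1$, and
\[
 \delta^2\le C(aX+\eta^2).
\]
Lemma~\ref{low} supplies the smallness of the $y_l$. Expand $(\mathsf W_{nn}/\mathsf E_{nn})^r$ about $(1,s_n)$. By (iii), $\sum_{n=1}^ms_n^{-r}(\mathsf W_{nn}-1)=X\sum_{n=1}^mns_n^{-r}$. Thus
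\[
 0\ge\Psi(P)-\Psi(R_N)\ge2r\sum_{n=1}^ms_n^{-r-1}\big(s_n-E(U_n)\big)+2rX\sum_{n=1}^mns_n^{-r}-C(aX+\eta^2).
\]
For large $N$ the term $CaX$ is absorbed, and the lemma follows from $a^3V\le CX$.
\end{proof}

\section{The gap comparison and the main theorem}\label{sec:gaps}

We construct two certificates. The first is available for all nodes and shows that the gaps of a competitor are almost equal. The second is exact for $R_N$ and shows that they are equal.

Let the nodes be $t_j$, $j\in\Z$, in increasing order, with $t_{j+N}=t_j+2\pi N$. After a rotation, $t_0=0$. Write
\[
 t_{j+1}-t_j=2\pi b_j,\qquad b_j=1+\eps_j,\qquad |\eps|=\max_j|\eps_j| .
\]
Sums over $j$ run over one period, so $\sum_j\eps_j=0$.

\begin{theorem}[Gap comparison]\label{gaps}
There are $c_0>0$ and $K$ such that, for large $N$ and $|\eps|\le c_0$, the nodes have a certificate with constant $K$ for which
\[
 \eta\le Ca^3|\eps|,\qquad s_n-E(U_n)\ge a^4\sum_j\eps_j^2\quad(1\le n\le m).
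\]
When $\eps=0$, it has $w_*=w_0$.
\end{theorem}

\begin{lemma}[Localization]\label{local}
For competitors, $|\eps|=o(1)$.
\end{lemma}

\begin{lemma}\label{cyclic}
Let $\mathcal R$ be holomorphic on $\{\eps\in\C^N:\sum_j\eps_j=0,\ |\eps|<c\}$, real at real points, invariant under cyclic shifts, and bounded in modulus by $B$. For real $\eps$ in this set with $|\eps|\le c/2$,
\[
 |\mathcal R(\eps)-\mathcal R(0)|\le2B\Big(\frac1{c^2N}+\frac{|\eps|}{c^3}\Big)\sum_j\eps_j^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal R_i$ be the homogeneous Taylor term of degree $i$. Cauchy's estimate on complex lines gives $|\mathcal R_i(\eps)|\le B(|\eps|/c)^i$. The terms with $i\ge3$ contribute at most $2B|\eps|^3/c^3$. Averaging over the shifts shows that $\mathcal R_1=0$. The real symmetric operator representing $\mathcal R_2$ commutes with the shift. Each of its eigenspaces therefore contains a vector $(\cos(2\pi jl/N))_j$. This vector has maximum norm $1$ and squared Euclidean norm at least $N/2$. So every eigenvalue has modulus at most $2B/(c^2N)$.
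\end{proof}

Both certificates start from a gap profile. For amplitudes $A_j>0$ put
\begin{equation}\label{phi}
 \varphi(t)=A_j\Phi\Big(\frac{t-t_j}{b_j}\Big)\ \text{ on }[t_j,t_{j+1}],\qquad g=-D\varphi,\qquad
 \mathcal M=\tfrac14[g]^2-\av\varphi .
\end{equation}
The functions $\varphi$ and $\varphi'$ vanish at the nodes, and
\begin{equation}\label{gid}
 Dg=\varphi'',\qquad [g]=[\varphi'],\qquad \av{z^lg}=-|l|a\av{z^l\varphi}.
\end{equation}
The bounded harmonic extension of $\Phi'$ to the upper half-plane vanishes on the vertical lines over $2\pi\Z$. Its copies, dilated by $b_j$ and multiplied by $A_j/b_j$, therefore join continuously and extend $\varphi'$. Dirichlet's principle and $[\Phi']^2=8\zeta(3)$ give $[\varphi']^2\le8\zeta(3)a\sum_jA_j^2/b_j^2$. Hence
\begin{equation}\label{strip}
 -\mathcal M\ge2\zeta(3)\,a\sum_j\big(2A_jb_j-A_j^2/b_j^2\big),
\end{equation}
with equality when all $A_j=b_j=1$.

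To estimate the defect, write $U_n=z^n(1+h_n)$. Then
\begin{equation}\label{entries}
\begin{aligned}
 E(U_n,U_{n'})-|n|\delta_{nn'}&=\av{z^{n-n'}(|n'|h_n+|n|h_{-n'})}+E(z^nh_n,z^{n'}h_{n'}),\\
 U_nU_{-n'}-z^{n-n'}&=z^{n-n'}(h_n+h_{-n'}+h_nh_{-n'}).
\end{aligned}
\end{equation}
Suppose that $\varphi$ and $\rho$ are bounded, $Y=O(a^3)$, and for $1\le|n|\le m$
\begin{equation}\label{hn}
 \|h_n\|_\infty+[h_n]\le Ca^2,\qquad \|h_n-\tfrac12|n|a^2g\|_2\le Ca^3,\qquad \|w_*-1\|_2\le Ca .
\end{equation}
Then \eqref{sn}, \eqref{gid} and \eqref{entries} show that all the numbers \eqref{defect} are $O(a^3)$.

\begin{proof}[Proof of Lemma~\ref{local}]
Take $A_j=\min(b_j,2)^3$. Considering $b_j\le2$ and $b_j\ge2$ separately gives
\[
 2A_jb_j-A_j^2/b_j^2\ge1+4\eps_j+3\min(|\eps_j|,\eps_j^2).
\]
With $S=\sum_j\min(|\eps_j|,\eps_j^2)$, \eqref{strip} yields
\begin{equation}\label{MS}
 \av\varphi\ge-\mathcal M\ge2\zeta(3)(1+3aS).
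\end{equation}
Fix $0<\tau<1$ and let $H_\tau=-2\log|1-\tau e^{it}|$. Put
\[
 \beta(t)=A_j\Big(H_\tau\Big(\frac{t-t_j}{b_j}\Big)-H_\tau(0)\Big)\quad\text{on }[t_j,t_{j+1}].
\]
In this proof the $O$-terms may depend on $\tau$. The functions $\varphi$ and $\beta$ vanish with their first derivatives at the nodes. By the choice of $A_j$ they are bounded in $C^{1,2/3}$, and $\|\varphi''\|_2$ is bounded, uniformly over all positions of the nodes. Set
\[
 w_*=e^{a\beta},\qquad \mu=0,\qquad \rho=1+D\beta,\qquad Y=a^3\varphi w_*,\qquad U_n=z^n\sqrt{1+nM}.
\]
By \eqref{D}, $M=a^2g+a^3g_1+a^4g_2+O(a^5)$ in $C^{2/3}$, where
\[
 g_1=-\beta g-D(\varphi\beta)-\varphi(1+D\beta),\qquad
 g_2=\tfrac12\beta^2g+\beta D(\varphi\beta)-\tfrac12D(\varphi\beta^2).
\]
Thus \eqref{hn} holds, and we have a certificate. Note that $\av g=0$ and $\av{g_1}=-\av\varphi$. By \eqref{shift} and \eqref{gid},
\begin{align*}
 E(U_n)&=n+n^2\big(\av M+\tfrac14E(M)\big)-\tfrac14n^3\av{M^2}+O(a^5)\\
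 &=n+n^2a^3\mathcal M+a^4\big(n^2\mathcal Q-\tfrac14n^3\av{g^2}\big)+O(a^5),
 \qquad \mathcal Q:=\av{g_2+\tfrac12g_1\varphi''}.
\end{align*}
Insert this, \eqref{sn} and \eqref{MS} in Lemma~\ref{reduction}. Since $\eta^2=O(a^6)$, we obtain
\begin{equation}\label{Sbound}
 S\le C_0\Big(\big|\mathcal Q+\tfrac12\av{H^2G}\big|+\big|\av{g^2}-\av{G^2}\big|\Big)+O(a),
\end{equation}
where $C_0$ does not depend on $\tau$.

The right side is bounded, so $S=O(1)$. Thus the $b_j$ are bounded, and for each fixed $\delta>0$ only $O(1)$ gaps have $|\eps_j|>\delta$. Discard a vanishing proportion of the indices $j$. For the others, after translating $t_j$ to $0$, the functions $\varphi$ and $\beta$ converge locally uniformly to $\Phi$ and $H_\tau-H_\tau(0)$. By \eqref{D} and the uniform $C^{1,2/3}$ bounds, $g$, $g_1$ and $g_2$ also converge locally uniformly. The function $\varphi''$ converges locally in $L^1$. Hence $\av{g^2}\to\av{G^2}$, and $\mathcal Q$ tends to its value $\mathcal Q_\tau$ for equal gaps.

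Adding a constant to $\beta$ does not change $g_1$ or $g_2$, so we may compute $\mathcal Q_\tau$ with $\beta=H_\tau$. Using $\Phi''=2H$ and $\av{HD(\Phi H_\tau)}=-\av{\Phi H_\tau}$, we find
\[
 \mathcal Q_\tau+\tfrac12\av{H^2G}=\tfrac12\av{(H_\tau-H)^2G}+\av{(H_\tau-H)\,\Phi\,(1+DH_\tau)} .
\]
Here $1+DH_\tau$ is the Poisson kernel, and its product with $\Phi$ is bounded uniformly in $\tau$. Since $H_\tau\to H$ in $L^2$, the right side tends to zero as $\tau\uparrow1$. Letting first $N\to\infty$ and then $\tau\uparrow1$ in \eqref{Sbound} gives $S=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
\emph{Step 1. A fixed coordinate.}
Choose a smooth $2\pi$-periodic function $\chi$ of mean one that vanishes near $2\pi\Z$. Define $t=t(x)$ by
\[
 t(0)=0,\qquad t'(x)=1+\eps_j\chi(x)\quad(2\pi j\le x\le2\pi j+2\pi).
\]
Then $t(2\pi j)=t_j$, and $t'=1$ near the nodes. From now on all functions are functions of $x$, and norms and seminorms are taken in $x$. The profiles $H,G,G_N,Z,w_0,\phi_n,d$ are evaluated at $x$.

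We allow complex $\eps$ with $\sum_j\eps_j=0$ and $|\eps|<c$. The fixed constant $c$ is so small that $|t'-1|\le1/10$. Put $z=e^{iat(x)}$ and
\[
 \av h=\frac1{2\pi N}\int_0^{2\pi N}\!h\,t'\,dx,\qquad
 \mathcal B(u,v)=\frac1{4\pi^2}\int_0^{2\pi N}\!\!\int_\R
 \frac{(u(x)-u(y))(v(x)-v(y))}{(t(x)-t(y))^2}\,t'(x)t'(y)\,dy\,dx .
\]
For real $\eps$ these are the previous mean and $E(u,\bar v)$. For all $\eps$,
\[
 |\mathcal B(u,v)|\le CN[u][v],\qquad |z^{\pm1}|\le C,\qquad [z^{\pm1}]\le Ca^{1/2}.
\]
Write $D_x$ for the operator \eqref{D} in the variable $x$, and define
\[
 Dh=\frac{D_xh+\mathcal Kh}{t'},\qquad
 \mathcal Kh(x)=-\frac1\pi\int_\R k(x,y)h(y)\,dy,\qquad
 k=\frac{t'(x)t'(y)}{(t(x)-t(y))^2}-\frac1{(x-y)^2}.
\]
Since $k=\partial_x\partial_y\log\frac{t(x)-t(y)}{x-y}$, we have $\int k\,dy=0$ and $|k|+|\partial_xk|\le C(1+|x-y|)^{-2}$. For real $\eps$, a change of variables in \eqref{D} therefore shows that $D$ is the previous operator. This holds first on smooth functions and then, in the sense of distributions, on integrable ones. For all $\eps$,
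\begin{equation}\label{K}
 \|\mathcal Kh\|_{C^1}\le C\max_j\int_{2\pi j}^{2\pi j+2\pi}|h|\,dx .
\end{equation}
All the quantities below are holomorphic in $\eps$. Identities between them that hold for real $\eps$ persist for complex $\eps$. This applies to \eqref{shift}, \eqref{gid} and \eqref{entries}, once they are written with $\mathcal B$ and $U_{-n}$ in place of complex conjugates.

\medskip\noindent\emph{Step 2. The multiplier.}
Use \eqref{phi} with $A_j=b_j$. The function $\Phi$ extends holomorphically to $0<\operatorname{Re}\zeta<2\pi$, with $\Phi''(\zeta)=-4\log(2\sin(\zeta/2))$. For small $c$, the argument $(t(x)-t_j)/b_j$ stays in the square with diagonal $[0,2\pi]$. Its distance from $\{0,2\pi\}$ is comparable to $d(x)$. So $\varphi$ is bounded in $C^{1,2/3}$, $g=-D\varphi$ is bounded in $C^{2/3}$, and $\partial_t^2\varphi$ is bounded in $L^2$, uniformly in $\eps$ and $N$. Set
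\[
 w_*=w_0(x),\qquad \rho=1+\frac{\mathcal KH-1}{t'},\qquad Y=a^3(\varphi+Z).
\]
By \eqref{K}, $\rho$ is bounded in $C^1$. For real $\eps$ we have $\Lambda\log w_*=DH=\mu-1+\rho$ with $\mu=2\pi a\sum_j\delta_{\xi_j}$. Also, by Lemma~\ref{profile},
\[
 \varphi+Z\ge C^{-1}d^2+C^{-1}a\,d-Ca\,d^{5/3}\ge0 .
\]
Indeed, the second term dominates the third for $d$ below a fixed constant, and the first does so for all other $d$ when $a$ is small. Moreover $Y\le Ca^3d\,w_0$ and $\av Y\ge a^3/C$.

The equation for $Z$ gives
\[
 a^{-2}M=\frac1{w_0}\Big(g+\frac{G_Nw_0-G-\mathcal KZ}{t'}-a\rho(\varphi+Z)\Big).
\]
Put $u=1-1/w_0$. By \eqref{K} and Lemma~\ref{profile},
\begin{equation}\label{Mq}
 M=a^2(g+q),\qquad q=u\,(G/t'-g+q_1)+q_2,\qquad \|q_1\|_{C^{2/3}}+\|q_2\|_{C^{2/3}}\le Ca .
\end{equation}
We have $|u|\le1$ and $\|u\|_2\le Ca$. The extension $1-|1-\zeta|^{2a}$ of $u$ to the unit disk has Dirichlet integral $O(a)$, so $[u]^2\le Ca$. For any $h$,
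\[
 [uh]^2\le2\|h\|_\infty^2[u]^2+C\|h\|_{C^{2/3}}^2\|u\|_2^2 .
\]
Consequently
\begin{equation}\label{q}
 \|q\|_\infty\le C,\qquad \|q\|_2\le Ca,\qquad [q]^2\le Ca .
\end{equation}
Where $w_0>K\ge2$, the distance $d$ is $o(1)$, and \eqref{Mq} gives $a^{-2}M=G(0)+O(1/K)+o(1)$. Since $G(0)=2\pi^2/3>1$, properties (i) and (ii) hold for real $\eps$ and a large fixed $K$. At $\eps=0$ we have $\rho=0$ and $M=a^2G_N$.

Next we compute $\av M$ and $\mathcal B(M,M)$. We have
\[
 \av{Mw_0}=-\av{\rho Y}=-a^3\av{\rho\varphi}+O(a^4),\qquad
 \av{M(w_0-1)}=a^3\av{gH}+O(a^4).
\]
Since $\varphi$ vanishes at the nodes, $\av{gH}=-\av{\varphi DH}=\av{\varphi(1-\rho)}$. Subtraction gives $\av M=-a^3\av\varphi+O(a^4)$. By \eqref{gid} and \eqref{q}, both $\mathcal B(g,q)=N\av{q\,\partial_t^2\varphi}$ and $\mathcal B(q,q)$ are $O(1)$. Therefore
\begin{equation}\label{Mmain}
 \av M+\tfrac14\mathcal B(M,M)=a^3\mathcal M(\eps)+O(a^4),\qquad
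 \mathcal M(\eps)=\tfrac a4\mathcal B(g,g)-\av\varphi .
\end{equation}
For real $\eps$, this is the quantity $\mathcal M$ of \eqref{phi}.

\medskip\noindent\emph{Step 3. The trial functions.}
For $1\le n\le m$ put $\vartheta_n=\arg\phi_n$ and $p_n=|\phi_n|^2-1-na^2G_N$. Both are $O(a^3)$ in $C^{3/4}$ by Lemma~\ref{regular}. Define
\[
 U_{\pm n}=z^{\pm n}e^{\pm i\vartheta_n}\sqrt{1+nM+p_n}.
\]
For real $\eps$, property (iii) follows from \eqref{GN}. At $\eps=0$ we have $U_n=z^n\phi_n$. For all $\eps$, write $h_{\pm n}=\frac12nM+e_{\pm n}$. Since $\|M\|_\infty+[M]\le Ca^2$,
\[
 \|e_{\pm n}\|_\infty+[e_{\pm n}]\le Ca^3,\qquad e_n+e_{-n}=p_n+O(a^4).
\]
In particular \eqref{hn} holds. So the holomorphic extensions of the numbers \eqref{defect} are $O(a^3)$ for $|\eps|<c$. They all vanish at $\eps=0$. For $n\ne n'$ this is because $n$ and $n'$ differ modulo $N$, and for $n=n'$ it follows from Lemma~\ref{regular}. The Schwarz lemma on complex lines gives $\eta\le Ca^3|\eps|$, which includes (iv).

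\medskip\noindent\emph{Step 4. The energies.}
Since $\sum_j\eps_j=0$ and $\int_0^{2\pi}p_nw_0\,dx=0$,
\[
 \av{p_n}=\frac1{2\pi}\int_0^{2\pi}p_n\,dx=O(a^4).
\]
Apply the first identity in \eqref{entries} with $n'=n$. The terms of $\mathcal B(z^nh_n,z^{-n}h_{-n})$ that contain $e_{\pm n}$ are $O(Na^2a^3)=O(a^4)$. By \eqref{shift}, $\mathcal B(z^nM,z^{-n}M)=\mathcal B(M,M)+O(a^4)$. With \eqref{Mmain} we obtain
\[
 \mathcal B(U_n,U_{-n})=n+n^2a^3\mathcal M(\eps)+a^4\mathcal R_n(\eps),
\]
where $\mathcal R_n$ is holomorphic and bounded for $|\eps|<c$, uniformly in $N$.

For real $\eps$ the left side is $E(U_n)$, and at $\eps=0$ it is $s_n$. A cyclic shift of $\eps$ rotates $\varphi$ and $U_n$ and multiplies $U_n$ by a constant of modulus one. So $\mathcal R_n$ satisfies the hypotheses of Lemma~\ref{cyclic}. By \eqref{strip} with $A_j=b_j$,
\[
 \mathcal M(0)-\mathcal M(\eps)\ge4\zeta(3)\,a\sum_j\eps_j^2 .
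\]
Hence
\[
 s_n-E(U_n)\ge a^4\big(4\zeta(3)-Ca-C|\eps|\big)\sum_j\eps_j^2 .
\]
The theorem follows by taking $c_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $k=2m$, and let $P$ be a competitor. For large $N$, Lemma~\ref{local} gives $|\eps|\le c_0$. Theorem~\ref{gaps} and Lemma~\ref{reduction} then give
\[
 a^4\sum_j\eps_j^2+a^3\Var\sqrt{w/w_*}\le Ca^6|\eps|^2 .
\]
For large $N$ this forces $\eps=0$, and $w$ is then a constant multiple of $w_*=w_0$. By \eqref{sc}, $P$ has $N$ equally spaced prevertices, each with exterior angle $2\pi/N$. So $P$ is similar to $R_N$. This proves \eqref{mainineq} and its equality case for even $k$.

Now let $k=2m-1$. Since $\lambda_{2m-1}\ge\lambda_{2m}$,
\[
 2\sum_{j=1}^{2m-1}\lambda_j^r\ge\sum_{j=1}^{2m-2}\lambda_j^r+\sum_{j=1}^{2m}\lambda_j^r ,
\]
with equality for $R_N$ by Lemma~\ref{regular}. The even case applies to both sums on the right.
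\end{proof}

\appendix
\section{The product of the first two eigenvalues}\label{app}

The bound $\lambda_1\lambda_2\ge1$ is attained by a family of densities that come from ellipses. These weighted ellipses appear as critical metrics in the work of Petrides \cite{Pet}. We show that polygons can approximate one of them at a lower cost than they approximate the disk.

\begin{proof}[Proof of Theorem~\ref{product}]
Let $A=1+\delta$ with $\delta>0$ small. Let $F$ map the disk conformally onto the ellipse $x^2/A^2+A^2y^2<1$, with $F(0)=0$ and $F'(0)>0$. On the circle put
\[
 u_1+iu_2=\sqrt2\,F,\qquad \hat w=\sqrt2\,|F'|\,(A^{-4}u_1^2+A^4u_2^2)^{-1/2},\qquad (\ell_1,\ell_2)=(A^2,A^{-2}).
\]
The formula for the normal of the ellipse gives $\Lambda u_i=\hat wu_i/\ell_i$. Its area is $\pi$, so $E(u_i)=1$. Also
\begin{equation}\label{ell}
 \sum_iu_i^2/\ell_i=2,\qquad \sum_i(\hat wu_i/\ell_i)^2=2|F'|^2 .
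\end{equation}
The first identity gives $\av{\hat w}=1$. For small $\delta$, continuity shows that $\ell_1>\ell_2$ are the two largest eigenvalues of $T_{\hat w}$ and are simple.

The map $F$ depends smoothly on $\delta$, and $F=z+\delta z^3+O(\delta^2)$. With $\kappa=1+\Lambda\log\hat w$ we get, up to $O(\delta^2)$,
\[
 |F'|=1+3\delta\cos2\theta,\qquad \hat w=1+4\delta\cos2\theta,\qquad \kappa=1+8\delta\cos2\theta .
\]
Moreover $\av\kappa=1$, and the perimeter of the ellipse gives $\av{|F'|}=1+\frac34\delta^2+O(\delta^3)$. Hence
\[
 I:=\av{\sqrt{\kappa|F'|}}=\tfrac12\av{\kappa+|F'|}-\tfrac12\av{(\sqrt\kappa-\sqrt{|F'|})^2}
 =1-\tfrac{19}{16}\delta^2+O(\delta^3).
\]
Fix $\delta$ so that $\kappa>0$ and $I<1$. From now on constants depend on $\delta$.

Put $b=I/\sqrt{\kappa|F'|}$ and $\psi(\theta)=\int_0^\theta b^{-1}$, so that $\psi(2\pi)=2\pi$. Place $N$ prevertices where $N\psi=2\pi j$. Give the $j$th the exterior angle $\int_{|N\psi-2\pi j|<\pi}\kappa\,d\theta$. These angles are positive, less than $\pi$ for large $N$, and sum to $2\pi$. So they define a convex $N$-gon $P$, with $w$ and $\nu$ as in \eqref{sc}.

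For a fixed smooth function $\alpha$ and a fixed $2\pi$-periodic $h\in L^2$ of mean zero,
\begin{equation}\label{osc}
 \av{\alpha\,h(N\psi)}=O(a^2),\qquad
 \mathcal C\big(\alpha\,h(N\psi)\big)=\alpha\,(\mathcal Ch)(N\psi)+O(a^2)\ \text{ in }L^2 .
\end{equation}
Indeed, integration by parts shows that the Fourier coefficients of $\alpha e^{ijN\psi}$ at frequencies $l$ with $jl\le0$ are $O((|j|N+|l|)^{-3})$.

Let $\mathsf s(t)=\pi-t$ on $(0,2\pi)$, extended periodically, so that $\mathcal C\mathsf s=-H$. The primitive of $\nu-\kappa$ that vanishes where $N\psi\in\pi+2\pi\Z$ equals $a\kappa b\,\mathsf s(N\psi)+O(a^2)$ uniformly. Up to an additive constant, $\log(w/\hat w)$ is minus its conjugate function. Now use \eqref{osc}, the exponential integrability of conjugates of bounded functions \cite{Z}, and $\av w=\av{\hat w}=1$. They give
\[
 w-\hat w=a\,\hat w\kappa b\,H(N\psi)+O(a^2)\quad\text{in }L^2 .
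\]
So $T'=T_w-T_{\hat w}$ has norm $O(a)$, and $\av{u_iw}=O(a^2)$. Put $h_i=\frac12u_i\hat w\kappa b^2G(N\psi)$. By \eqref{osc} and $\Lambda=\mathcal C\partial_\theta$,
\[
 \Lambda h_i=Nu_i\hat w\kappa b\,H(N\psi)+O(1)\quad\text{in }L^2 .
\]
Thus $T'u_i=a^2h_i+O(a^2)$ in $\mathcal H$. Since $\av{GH}=4\zeta(3)$,
\[
 E(T'u_i)=2\zeta(3)a^3\av{u_i^2\hat w^2\kappa^2b^3}+o(a^3),\qquad
 E(T'u_i,u_i)=\av{u_i^2(w-\hat w)}+O(a^4)=O(a^2).
\]
The vectors $a^{-3/2}T'u_i$ tend weakly to zero in $\mathcal H$, because the $h_i$ are uniformly bounded.

Let $\Pi_i$ be the orthogonal projection onto $u_i^\perp$. The Schur complement formula gives
\[
 \lambda_i=\ell_i+E(T'u_i,u_i)+E\big((\lambda_i-\Pi_iT_w\Pi_i)^{-1}\Pi_iT'u_i,\ \Pi_iT'u_i\big).
\]
The resolvent here is $\ell_i^{-1}$, plus a fixed compact operator, plus $O(a)$. So the last term is $E(T'u_i)/\ell_i+o(a^3)$. Take logarithms and sum over $i$. By \eqref{ell} the terms $\av{u_i^2(w-\hat w)}/\ell_i$ cancel, and
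\[
 \log(\lambda_1\lambda_2)=4\zeta(3)a^3\av{|F'|^2\kappa^2b^3}+o(a^3)=4\zeta(3)I^4a^3+o(a^3).
\]
For $R_N$, \eqref{sn} gives $\log(\lambda_1\lambda_2)=4\zeta(3)a^3+O(a^4)$. Since $I<1$ and $L^2\sigma_1\sigma_2=4\pi^2/(\lambda_1\lambda_2)$, the theorem follows.
\end{proof}

\end{document}
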